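\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\sB}{{\mathcal B}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\sY}{{\mathcal Y}}
\newcommand{\sZ}{{\mathcal Z}}
\newcommand{\sk}{\mathbf{k}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Spec}{Spec}

\title[A sharp Miyaoka-Yau type inequality]{Singular general fibres and a sharp Miyaoka-Yau type inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

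\begin{abstract}
Let $f:S\to C$ be a relatively minimal fibration of genus $g\ge 2$ in characteristic $p>0$. We prove that
$$K_{S/C}^2\ge (2-2g(C))\,c_1^2(F),$$
where $c_1^2(F)$ is the Chern number of the possibly singular general fibre $F$. The coefficient is optimal for every $F$. This gives a Miyaoka-Yau type inequality with the optimal coefficient for each rational general fibre. For surfaces with $c_2<0$ and Albanese fibration of genus $g$, we determine the supremum of $K_S^2/\chi(\sO_S)$ in each characteristic, exactly for infinitely many $g$ and up to $O(g^{-5/3})$ for all $g$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $S$ be a minimal surface of general type over an algebraically closed field $\sk$. In characteristic zero it satisfies the Miyaoka-Yau inequality $K_S^2\le 9\chi(\sO_S)$. In characteristic $p>0$, Raynaud \cite{R} found such surfaces with $c_2(S)<0$. By Noether's formula
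\begin{equation}\label{Noether}
12\chi(\sO_S)=K_S^2+c_2(S),
\end{equation}
this condition means that $K_S^2>12\chi(\sO_S)$. Shepherd-Barron \cite{SB} proved that if $c_2(S)<0$, then the Albanese map induces a fibration $f:S\to C$ with $b:=g(C)\ge2$, whose general fibre $F$ is a rational curve of arithmetic genus $g\ge2$. It is called the Albanese fibration. Tate's genus change formula \cite{Tate} gives $(p-1)\mid 2g$.

Gu \cite{Gu} bounded the ratio $K_S^2/\chi(\sO_S)$ for $p\ge3$. Gu, Sun and Zhou \cite{GSZ} then used slope inequalities to prove in every characteristic that
\begin{equation}\label{GSZ}
K_S^2\le 32\chi(\sO_S),\qquad\text{and}\qquad K_S^2\le 18\chi(\sO_S)\ \text{ if } g\ge3.
\end{equation}
Both constants are attained. Their bound for the ratio is $840/47$ when $g=4$, it is $408/25$ when $g=5$, and it is $12+20/g+O(g^{-2})$ for large $g$. In this paper we study the optimal bound as a function of the fibre $F$ and of its genus.

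Our starting point is an inequality valid for all fibrations. Let $Y\to S$ be the minimal embedded resolution of $F$ and let $B$ be the reduced preimage of $F$. For $b\ge1$, let $P$ be the positive part of the Zariski decomposition of $K_Y+B$, and put
$$\nu(F):=P^2,\qquad c_1^2(F):=4g-4-\nu(F).$$
These numbers depend only on $g$ and the resolution graph of $F$, and \S~\ref{S:fibre} defines them for all $b$. Over $\mathbb C$, the number $c_1^2(F)$ is Tan's Chern number of a singular fibre, and $K_{S/C}^2$ is at least the sum of these numbers over the singular fibres (see \cite{Tan,LT}). In characteristic $p$ all fibres can be singular. The first theorem says that they should then be counted by the Euler characteristic of $C$.

\begin{thm}\label{A}
Let $f:S\to C$ be a relatively minimal fibration of genus $g\ge2$ in characteristic $p>0$, with general fibre $F$ and $b=g(C)$.
\begin{enumerate}[(a.)]
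\item We have $K_{S/C}^2\ge(2-2b)\,c_1^2(F)$, that is, $K_S^2\ge(2b-2)\,\nu(F)$.
\item There are separable covers $C_n\to C$ with $b_n:=g(C_n)\to\infty$ such that the relatively minimal models $S_n$ of $S\times_CC_n$ satisfy
$$K_{S_n}^2=(2b_n-2)\,\nu(F)+O(1).$$
\end{enumerate}
\end{thm}

In particular we obtain $K_S^2\ge(2g-5+\sqrt{8g+1})(2b-2)$ whenever $b\ge1$ (see Proposition~\ref{nu}). For large $g$ this is almost twice the bound deduced from (\ref{GSZ}) in \cite[Lem.~2.7]{Zhong}. For rational $F$ we get the following Miyaoka-Yau type inequality, in which $b_2$ is the second Betti number.

\begin{thm}\label{B}
In Theorem~\ref{A}, assume that $F$ is rational and $b\ge2$, as is the case for the Albanese fibration when $c_2(S)<0$. Then $\nu(F)>2$ and
$$K_S^2\le\frac{\nu(F)}{\nu(F)-2}\bigl(12\chi(\sO_S)-b_2(S)+2\bigr)\le\Bigl(12+\frac{24}{\nu(F)-2}\Bigr)\chi(\sO_S).$$
The coefficient in the first inequality is optimal for every $F$: with any smaller coefficient, it fails for some separable base change of $f$.
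\end{thm}

Next we fix only the characteristic and the genus. For $g\ge2$ with $(p-1)\mid2g$, let $s(p,g)$ be the supremum of $K_S^2/\chi(\sO_S)$ over the minimal surfaces of general type in characteristic $p$ with $c_2<0$ and Albanese fibration of genus $g$. With $q$ running through $p,p^2,p^3,\dots$, put
\begin{equation}\label{w}
w=w(p,g):=\min_q\Bigl(2g+q+\frac{2g}{q-1}\Bigr).
\end{equation}

\begin{thm}\label{C}
Let $g\ge2$ and $(p-1)\mid 2g$.
\begin{enumerate}[(a.)]
\item We have
$$s(p,g)\le12+\frac{12w}{2(g-1)(w-g)-w}.$$
\item Equality holds if and only if $2g=(q-1)(m-1)$ for a power $q$ of $p$ and an integer $m$ prime to $p$ with $q/p<m<pq$. The supremum is then attained.
\item For fixed $p$ and $g\to\infty$,
$$s(p,g)=12+\frac{12}{g}-\frac{12}{g}\min_q\Bigl(\frac1q+\frac q{2g}\Bigr)+O(g^{-5/3}).$$
\end{enumerate}
\end{thm}

The case $q=p$ of (b.) already gives $s(p,g)$ whenever $2g<(p-1)(p^2-1)$ and $2g\not\equiv1\pmod p$. In (c.) the third term has order $g^{-3/2}$, with a coefficient that oscillates with $\log g$. We do not obtain the exact value of $s(p,g)$ for every pair $(p,g)$.

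Finally, we extend (\ref{GSZ}) by bounds that do not depend on $p$.

\begin{thm}\label{D}
Let $S$ be a minimal surface of general type with $c_2(S)<0$ and Albanese fibration of genus $g$.
\begin{enumerate}[(a.)]
\item We have
$$K_S^2\le\Bigl(12+\frac{24}{2g-7+\sqrt{8g+1}}\Bigr)\chi(\sO_S).$$
Equality occurs for $g=n(n-1)/2$ whenever $n\ge3$ and one of $n$, $n+1$ is a power of $p$.
\item If $g\ge g_0$, then $K_S^2\le s(g_0)\chi(\sO_S)$, where
$$\begin{array}{c|cccccc}
g_0&2&3&4&5&6&7\\ \hline
s(g_0)&32&18&264/17&272/19&14&68/5
\end{array}$$
Each constant is attained with $g=g_0$ in a suitable characteristic.
\end{enumerate}
\end{thm}

The proofs do not use slope inequalities. We regard the fibres of $f$ as a divisor in the constant family $S\times C\to C$ and resolve them simultaneously after a base change. The difference of the two sides in Theorem~\ref{A}(a.) becomes an intersection number on a threefold. We estimate it by adjunction, using the minimal model program of Hacon and Witaszek \cite{HW}. An error term is removed by Frobenius base change, a device also used in \cite{YZ}.

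The paper is arranged as follows. In \S~\ref{S:bound} we study $c_1^2(F)$ and prove Theorem~\ref{A}(a.). In \S~\ref{S:MY} we deduce the upper bounds in Theorems~\ref{B}, \ref{C} and \ref{D}. In \S~\ref{S:ex} we prove the optimality statements by three constructions:
\begin{itemize}
\item generalized Raynaud surfaces, which give the cases of equality;
\item wildly ramified base changes of an arbitrary fibration;
\item fibrations with prescribed cusps, which give Theorem~\ref{C}(c.).
\end{itemize}

\begin{center}
{\bf Conventions}
\end{center}
\begin{itemize}
\item The field $\sk$ is algebraically closed of characteristic $p>0$.
\item A fibration is a morphism $f:S\to C$ from a smooth projective surface onto a smooth curve with $f_*\sO_S=\sO_C$. We write $F$ for a general fibre, $g=p_a(F)$ and $b=g(C)$, so that $K_{S/C}^2=K_S^2-(4g-4)(2b-2)$. Except in Lemma~\ref{nef}, fibrations are relatively minimal with $g\ge2$. If $b\ge1$, all rational curves of $S$ lie in fibres, so $K_S$ is nef.
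\item The curve $F$ is integral (see \cite[Cor.~7.3]{Badescu}). Its singular points are unibranch, since the generic fibre is regular and hence geometrically unibranch. We call them cusps. We call $F$ \emph{unicuspidal} if it is rational and has exactly one cusp.
\end{itemize}

\section{A lower bound for fibrations in positive characteristic}\label{S:bound}

\subsection{The Chern number of the general fibre}\label{S:fibre}
Let $\mu:Y\to S$ be the minimal sequence of blow-ups for which $B=(\mu^*F)_{\rm red}$ has simple normal crossings. Write $B=\sum_{i\ge0}E_i$, where $E_0$ is the strict transform of $F$, and
$$\mu^*F=\sum d_iE_i,\qquad K_Y+B=\mu^*K_S+\sum a_iE_i .$$
Thus $d_0=a_0=1$.

Let $x$ be a cusp of $F$, with delta invariant $\delta_x$ and multiplicity $\alpha$. Let $\beta$ be the largest intersection number of $F$ with a smooth germ at $x$, and put $e=\gcd(\alpha,\beta)$. Then $\alpha<\beta$ and $\alpha\nmid\beta$. We call the unordered pair $(\alpha,\beta)$ the \emph{type} of $x$.

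We recall the shape of $B$, which is the same in every characteristic (see \cite{Campillo}). Its dual graph is a tree. An exceptional curve meets at most three other components, and is called a rupture curve if it meets three. A \emph{twig} is a chain of rational curves without branching that starts at an end of the graph and is attached to a rupture curve. Its determinant is that of the negative of its intersection matrix.
\begin{itemize}
\item The first rupture curve over $x$ carries two exceptional twigs, of determinants $\alpha/e\ge2$ and $\beta/e\ge3$. Each later one carries one exceptional twig, of determinant at least $2$.
\item The last rupture curve $E_x$ is the only curve over $x$ that meets $E_0$. Its coefficients satisfy $d_x\ge6$ and, by adjunction on $E_0$,
\begin{equation}\label{cond}
d_x-a_x=2\delta_x-1.
\end{equation}
\item If $e=1$, then $E_x$ is the only rupture curve over $x$, and $d_x=\alpha\beta$, $a_x=\alpha+\beta$.
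\item If $F$ is unicuspidal, then $E_0$ is one more twig, of determinant $d_x$. Otherwise $E_0$ lies in no twig.
\end{itemize}

Let $N$ be the $\QQ$-divisor supported on the twigs such that
$$P:=K_Y+B-N$$
is orthogonal to all their components. This is Fujita's bark \cite{Fujita}. Its coefficients on a twig lie strictly between $0$ and $1$, and the coefficient next to the rupture curve is the inverse of the determinant. Hence a rupture curve $E$ has $P\cdot E\ge1-\frac12-\frac13-\frac16=0$. The other exceptional curves have $P\cdot E=0$. If $E_0$ is not a twig, then $P\cdot E_0=2g(E_0)-2+\#\{\text{cusps}\}\ge0$. So $P\cdot E_i\ge0$ for all $i$, and $E_i$ is rational whenever $P\cdot E_i=0$.

The divisor $P-\mu^*K_S$ is effective and supported on $B$. Therefore, if $b\ge1$, then $P$ is nef and $K_Y+B=P+N$ is the Zariski decomposition. For any $b$ we define $\nu(F)=P^2$ and $c_1^2(F)=4g-4-\nu(F)$. Put
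$$Z=\sum z_iE_i:=\mu^*(K_S+F)-P=\sum(d_i-a_i)E_i+N.$$
Then $z_0=1/d_x$ if $F$ is unicuspidal, and $z_0=0$ otherwise. Since $(K_S+F)^2=4g-4$, we have
\begin{equation}\label{c1}
c_1^2(F)=(2g-2)z_0+Z\cdot P=(4g-4)z_0-Z^2\ge0 .
\end{equation}

\begin{lem}\label{cusp}
The type of a cusp $x$ of $F$ can be written as $(q_x,m_x)$ with $q_x$ a power of $p$. Put $\lambda_x=1/q_x+1/m_x$. Then:
\begin{enumerate}
\item $(q_x-1)(m_x-1)\le2\delta_x$, with equality if and only if $q_x$ and $m_x$ are coprime. They are coprime if $\delta_x\le7$.
\item $a_i\ge\lambda_xd_i$ for every exceptional curve $E_i$ over $x$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose coordinates $\xi,\eta$ at $x$ whose orders on the branch are $\alpha,\beta$. A smooth germ is either transverse to $F$ or of the form $\eta=\varphi(\xi)$. So its intersection number with $F$ is $\beta$ or a multiple of $\alpha$. As $F$ is general, $x$ is a general point of a horizontal component $\Gamma$ of the non-smooth locus of $f$. Thus $\Gamma$ is smooth at $x$, and $(\Gamma\cdot F)_x$ is the inseparable degree of $\Gamma\to C$. Hence $\alpha$ or $\beta$ is a power of $p$.

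The multiplicity sequence of $x$ begins with the sequence given by Euclid's algorithm for $(\beta,\alpha)$. These terms have sum $\alpha+\beta-e$ and sum of squares $\alpha\beta$. So $2\delta_x\ge(\alpha-1)(\beta-1)+e-1$, with equality if $e=1$. If $e\ge2$, then $\alpha\ge4$ and $\beta\ge6$, so $\delta_x\ge8$. This proves (1).

Part (2) is the classical formula for the log canonical threshold of a branch, and we recall the argument. The Newton polygon of $F$ is the segment joining $\eta^\alpha$ and $\xi^\beta$, and the blow-ups of Euclid's algorithm are toric. A toric exceptional curve with weights $(i,j)$ has $a=i+j$ and $d=\min(\beta i,\alpha j)$. Hence $a\ge\lambda_xd$, with equality for the last such curve $E$. At that stage the strict transform $F'$ of $F$ meets only $E$ among these curves, and $\lambda_xF'\cdot E=\lambda_xe<1$. By inversion of adjunction on a smooth surface, $E+\lambda_xF'$ is log canonical. This gives (2) for the remaining curves.
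\end{proof}

\begin{prop}\label{local}
We have
$$c_1^2(F)\le\begin{cases}
\dfrac{4g(g-1)}{2g-1}(1-\lambda_x),&\text{if $F$ is unicuspidal};\\[10pt]
\sum_x(2\delta_x-1)(1-\lambda_x),&\text{otherwise}.
\end{cases}$$
Equality holds if all cusps have coprime type.
\end{prop}
\begin{proof}
Let $F_x$ be the part of $\mu^*F$ contracted to $x$. It satisfies $F_x\cdot E_x=-1$ and $F_x\cdot E_0=d_x$, and it is orthogonal to the other components of $B$. By (\ref{cond}),
$$P\cdot F_x=-Z\cdot F_x=2\delta_x-1-z_0d_x.$$
Since $P\cdot N=0$, Lemma~\ref{cusp}(2) gives
$$Z\cdot P=\sum_{i\ge1}(d_i-a_i)\,P\cdot E_i\le\sum_x(1-\lambda_x)\,P\cdot F_x .$$
If $z_0=0$, we conclude by (\ref{c1}). If $F$ is unicuspidal, we get $c_1^2(F)\le(2g-2)(1/d_x+1-\lambda_x)$, and we conclude by $2g-1=d_x-a_x\le(1-\lambda_x)d_x$. For a cusp of coprime type only $E_x$ contributes to the sum, and $a_x=\lambda_xd_x$. So all these inequalities are then equalities.
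\end{proof}

\subsection{Simultaneous resolution of the fibres}\label{S:family}
Put
$$\Phi(f):=K_{S/C}^2+(2b-2)c_1^2(F)=K_S^2-(2b-2)\nu(F).$$
We express $\Phi(f)$ as an intersection number on a threefold.

For a finite cover $h:C'\to C$ of smooth curves, consider the divisor $D=S\times_CC'$ in $S\times C'$. Choose $h$ so that all centres of the minimal embedded resolution of $D$ in the geometric generic fibre of $S\times C'\to C'$ are rational over $\sk(C')$. Each centre extends to a section. Blowing up these sections in turn gives
$$\mu:\sY\to S\times C',\qquad \phi:\sY\to C',$$
where $\phi$ is smooth and projective with irreducible fibres.

Let $\sE_i,\sB,\sN,\sZ$ be the horizontal divisors on $\sY$ that extend $E_i,B,N,Z$ from the generic fibre. Put $\sD=\mu^*D$ and
$$\sM:=K_{\sY/C'}+\sB-\sN=\mu^*(K_S+D)-\sZ .$$
The second equality and $\sD=\sum d_i\sE_i$ hold on all of $\sY$, because $\sD$ and the exceptional divisors contain no fibre of $\phi$.

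There is a finite set $\Sigma\subset C'$ outside which $\sB$ has relative simple normal crossings and $\sY_c\to S$ is the minimal embedded resolution of $f^{-1}(h(c))$. If we replace $C'$ by a Frobenius cover, then $\sY$ is replaced by its base change. In this way $\deg h$ can be made arbitrarily large without changing $\#\Sigma$.

\begin{lem}\label{number}
We have $\sM^2\cdot\sD=\deg h\cdot\Phi(f)$.
\end{lem}
\begin{proof}
Let $\sG_j$ be the total transform of the $j$-th exceptional divisor, and let $\sigma_j\subset D$ be its image, which is a section over $C'$. Write $\sZ=z_0\sD+\sum y_j\sG_j$, so that $Z^2=-\sum y_j^2$.

As $D$ is the pull-back of the diagonal of $C\times C$, the sheaf $\sO_D(D)$ is the pull-back of $\omega_C^{-1}$. Hence
$$\sG_j^2\cdot\sD=-D\cdot\sigma_j=\deg h\cdot(2b-2).$$
In the expansion of $\sM^2\cdot\sD$, all mixed terms involving some $\sG_j$ vanish by the projection formula. Since $D\to S$ has degree $\deg h$, we obtain
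\begin{align*}
\frac{\sM^2\cdot\sD}{\deg h}&=\bigl(K_S-(1-z_0)f^*K_C\bigr)^2+(2b-2)\sum y_j^2\\
&=K_{S/C}^2+(2b-2)\bigl((4g-4)z_0-Z^2\bigr).
\end{align*}
Now apply (\ref{c1}).
\end{proof}

\subsection{Proof of the inequality for $b\ge1$}
The divisor $\sM$ need not be nef on the fibres over $\Sigma$. We correct this with the following theorem, which holds for all $p$.

\begin{thm}[{\cite[Thm.~1.6]{HW}}]\label{HW}
Let $(\sX,\Delta)$ be a $\QQ$-factorial three-dimensional dlt pair over $\sk$, projective over a curve $C'$, and let $c\in C'$. If the fibre over $c$ is supported in $\lfloor\Delta\rfloor$, then there is a $(K_\sX+\Delta)$-minimal model program over $\Spec\sO_{C',c}$ that ends with a minimal model or a Mori fibre space.
\end{thm}

We also need a standard form of semi-positivity for pointed curves (compare \cite{Pat}), and we include a proof.

\begin{lem}\label{nef}
Let $\psi:T\to C'$ be a fibration of any genus with smooth generic fibre. Let $\Delta$ be an effective $\QQ$-divisor whose horizontal components are sections with coefficients at most $1$. If $M=K_{T/C'}+\Delta$ is $\psi$-nef, then it is nef.
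\end{lem}
\begin{proof}
Let $C''\to C'$ be a finite cover and let $T''$ be the minimal resolution of the normalization of $T\times_{C'}C''$. The pull-back of $K_{T/C'}$ is $K_{T''/C''}$ plus an effective vertical divisor. So the hypotheses are stable under base change.

We first show that $M$ is pseudo-effective. If the fibre genus is positive, we may assume that the relatively minimal model is semi-stable. Its relative canonical divisor is nef, by \cite{Szpiro} or, in genus one, by the canonical bundle formula. Hence $K_{T/C'}$ and $M$ are pseudo-effective.

If the fibre genus is zero, the horizontal coefficients of $\Delta$ have sum at least $2$. So $\Delta$ dominates a convex combination of divisors $\sigma+\sigma'$, where $\sigma\ne\sigma'$ are sections. Let $t$ be a coordinate on the generic fibre with zero at $\sigma$ and pole at $\sigma'$. For a local parameter $\pi$ on $C'$, the form $d\log t\wedge d\log\pi$ has at most simple poles. Hence $dt/t$ is a global section of $\omega_{T/C'}(\sigma+\sigma')$, and again $M$ is pseudo-effective.

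Suppose now that $M\cdot\Gamma<0$ for an integral curve $\Gamma$. Then $\Gamma$ is horizontal, and after a base change we may assume that it is a section. Pseudo-effectivity gives $\Gamma^2<0$. If $a\le1$ is the coefficient of $\Gamma$ in $\Delta$, then
$$M\cdot\Gamma\ge(K_{T/C'}+a\Gamma)\cdot\Gamma=(a-1)\Gamma^2\ge0,$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}(a.) for $b\ge1$]
Canonical divisors on birational models are always defined by the same rational form.

\emph{Step 1: a relatively nef model of $\sM$.} For $c\in\Sigma$, take a projective log resolution $\sX_c\to\sY$ of $(\sY,\sB+\sY_c)$ (see \cite{Cut}). Let $\Delta_c$ be the sum of the strict transform of $\sB+\sY_c$ and the reduced exceptional divisor. On the generic fibre, $K_{\sX_c/C'}+\Delta_c$ is the pull-back of $K_Y+B$ plus an effective exceptional divisor. So it is pseudo-effective there, and its positive part is the pull-back of $P$. Theorem~\ref{HW} therefore gives a minimal model $(\sX_c^+,\Delta_c^+)$ over $\Spec\sO_{C',c}$.

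Choose a projective birational morphism $\rho:\sW\to\sY$, with $\sW$ smooth, such that $\sW$ dominates $\sX_c$ and $\sX_c^+$ over $\Spec\sO_{C',c}$ for each $c\in\Sigma$. Let $\sP_c$ be the pull-back of $K_{\sX_c^+/C'}+\Delta_c^+$. It is relatively nef. The pull-back of $K_{\sX_c/C'}+\Delta_c$ exceeds $\sP_c$ by an effective divisor that is exceptional over $\sX_c^+$. By uniqueness of the Zariski decomposition, $\sP_c=\rho^*\sM$ on the generic fibre.

Hence there is a $\QQ$-divisor $\sP$ on $\sW$ that equals $\sP_c$ over each $\Spec\sO_{C',c}$ and equals $\rho^*\sM$ over $C'\setminus\Sigma$. It is nef over $C'$.

\emph{Step 2: comparison with $\sM$.} Put $\sM'=\sM+\phi^*\Sigma$ and $\sV=\rho^*\sM'-\sP$. The divisor $\sV$ is supported over $\Sigma$. Along the strict transform of $\sY_c$, the divisor $\rho^*\sM'$ has the same coefficient as the pull-back of $K_{\sX_c/C'}+\Delta_c$. So $\rho_*\sV\ge0$. As $-\sV$ is $\rho$-nef, the negativity lemma gives $\sV\ge0$. Now
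$$\sM'^2\cdot\sD-\sP^2\cdot\rho^*\sD=\sV\cdot\sP\cdot\rho^*\sD+\rho_*\sV\cdot\sM'\cdot\sD .$$
The first term on the right is non-negative, because $\sP$ and $\rho^*\sD$ are nef on the fibres over $C'$. So is the second, because $\sY_c\cdot\sM'\cdot\sD=2g-2$. By Lemma~\ref{number},
\begin{equation}\label{compare}
\deg h\cdot\Phi(f)+(4g-4)\,\#\Sigma=\sM'^2\cdot\sD\ge\sP^2\cdot\rho^*\sD .
\end{equation}

\emph{Step 3: $\sP^2\cdot\sE\ge0$ for every component $\sE$ of $\rho^*\sD$.} This is clear if $\sE$ is vertical, so let $\sE$ be horizontal.

Suppose that $\sE$ is $\rho$-exceptional, or is the strict transform of some $\sE_i$ with $P\cdot E_i=0$. In the second case $E_i$ is rational. In both cases $\sP|_\sE$ is $\QQ$-linearly trivial on the generic fibre of $\sE\to C'$. On a resolution of $\sE$ it is therefore equivalent to a vertical divisor. Being relatively nef of degree zero, it is also orthogonal to every vertical curve. Hence $\sP^2\cdot\sE=0$.

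Suppose next that $\sE$ is the strict transform of some $\sE_i$ with $P\cdot E_i>0$. Then $\sE_i$ is not a component of $\sN$, and $\sE$ is not contracted in any $\sX_c^+$. Its image there has coefficient one in $\Delta_c^+$. Let $T\to C'$ be the smooth projective surface that agrees with $\sE_i$ over $C'\setminus\Sigma$, and over $\Spec\sO_{C',c}$ is the minimal resolution of the normalization of that image.

By adjunction, $\sP|_\sE$ corresponds on a common resolution to a relatively nef divisor $K_{T/C'}+\Delta$ on $T$. The divisor $\Delta$ is effective, since the different is effective (see \cite[\S~4.1]{Kol}) and the resolutions are minimal. Its horizontal part is given by $(\sB-\sE_i-\sN)|_{\sE_i}$, so it consists of sections with coefficients at most $1$. Lemma~\ref{nef} gives $\sP^2\cdot\sE=(K_{T/C'}+\Delta)^2\ge0$.

Thus the left side of (\ref{compare}) is non-negative. Letting $\deg h\to\infty$ with $\#\Sigma$ fixed, we obtain $\Phi(f)\ge0$.
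\end{proof}

\subsection{Base changes ramified at general points}\label{S:base}
Fix $h$ as in \S~\ref{S:family}, with inseparable degree $Q>1$. Let $u$ be a local parameter at a general point of $C$, put $R=\sk[[\pi]]$, and let $u_0\in\{0,\pi^Q\}$. The divisor $\{u=u_0\}$ in $S\times\Spec R$ has a simultaneous resolution $\sY_R$. For $u_0=0$ it is $Y\times\Spec R$. For $u_0=\pi^Q$ it is a base change of $\sY$, since $u=\pi^Q$ describes $h$ formally at a point of $C'\setminus\Sigma$. We keep the notation $\sE_i,\sN,\sZ$ on $\sY_R$.

\begin{lem}\label{change}
Let $\ell>1$ be prime to $p$ and to all $d_i$. Let $\gamma:\widetilde C\to C$ be a separable cover with $r$ ramification points. Assume that each lies over a general point of $C$, and that $\gamma$ is given there by
$$u=u_0+\epsilon\pi^\ell,\qquad u_0\in\{0,\pi^Q\},\quad\epsilon\in R^\times .$$
Then the relatively minimal model $\widetilde f:\widetilde S\to\widetilde C$ of $S\times_C\widetilde C$ satisfies
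$$\Phi(\widetilde f)\le\deg\gamma\cdot\Phi(f)+r(4g-4).$$
\end{lem}
\begin{proof}
The Hurwitz formula gives
\begin{equation}\label{Hurwitz}
2g(\widetilde C)-2=\deg\gamma\cdot(2b-2)+r(\ell-1).
\end{equation}
Over a ramification point, $S\times_C\widetilde C$ is the divisor $u-u_0=\epsilon\pi^\ell$ in $S\times\Spec R$. Replace it by its preimage in $\sY_R$, and normalize. This changes only the closed fibre. Doing so at all $r$ points gives a normal projective surface $W\to\widetilde C$ with a morphism $\tau:W\to S$.

At the generic point of $E_i$, the preimage has equation $\xi^{d_i}=(\text{unit})\cdot\pi^\ell$, where $\xi$ defines $\sE_i$. Since $\gcd(d_i,\ell)=1$, exactly one curve $\Theta_i\subset W$ dominates $E_i$. It is birational to $E_i$ and has multiplicity $d_i$ in the fibre. Moreover $\sE_i|_W=\ell\Theta_i$, and the conductor has order $(d_i-1)(\ell-1)$ along $\Theta_i$. By adjunction,
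\begin{align*}
K_{W/\widetilde C}&=\tau^*K_{S/C}+\sum\bigl(\ell(a_i-1)-(d_i-1)(\ell-1)\bigr)\Theta_i\\
&=\tau^*K_{S/C}+\sum\bigl(\ell(a_i-d_i)+d_i-1\bigr)\Theta_i\ \le\ H+\sN|_W,
\end{align*}
where
$$H:=\tau^*K_{S/C}-\sZ|_W+\sum d_i\Theta_i$$
and all vertical terms are summed over the $r$ fibres. As $H\cdot\Theta_i=P\cdot E_i$, the divisor $H$ is relatively nef and is trivial on the support of $\sN|_W$. By (\ref{c1}),
\begin{align*}
H^2&=\deg\gamma\cdot K_{S/C}^2+r\bigl(-\ell(4g-4)z_0+\ell Z^2+4g-4\bigr)\\
&=\deg\gamma\cdot K_{S/C}^2-r\ell\,c_1^2(F)+r(4g-4).
\end{align*}

Pull these divisors back to the minimal resolution of $W$, and let $L$ be the pull-back of $K_{\widetilde S/\widetilde C}$ to that surface. Then $V=H-L$ is vertical and $V+\sN|_W\ge0$. Write $V=V_+-V_-$ with $V_\pm$ effective and without common components. The divisor $V_-$ is supported on the preimage of $\sN|_W$, which is negative definite. Also $V\cdot V_-=-L\cdot V_-\le0$, so $V_-^2\ge V_+\cdot V_-\ge0$. Hence $V_-=0$, and
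$$H^2-K_{\widetilde S/\widetilde C}^2=V\cdot(H+L)\ge0 .$$
Together with (\ref{Hurwitz}) and $c_1^2(F)\ge0$, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}(a.) for $b=0$]
Choose a coordinate $t$ on $C$ for which $0,1,\infty$ are general points. For a large prime $\ell$, the cover $v^\ell=t(t-1)$ has positive genus and satisfies Lemma~\ref{change} with $r=3$ and $u_0=0$. So $0\le\ell\,\Phi(f)+3(4g-4)$. Now let $\ell\to\infty$.
\end{proof}

\section{Miyaoka-Yau type inequalities}\label{S:MY}
We first bound $\nu(F)$ in terms of $p$ and $g$. Recall the number $w=w(p,g)$ from (\ref{w}).

\begin{prop}\label{nu}
For every fibration,
$$\nu(F)\ge\frac{4(g-1)(w-g)}{w}>2g-2\quad\text{and}\quad\nu(F)\ge2g-5+\sqrt{8g+1}.$$
The first bound is an equality if and only if $F$ is unicuspidal of type $(q,m)$, where $q$ is a power of $p$, $p\nmid m$ and $q/p<m<pq$. The second is an equality if $F$ is unicuspidal of type $(n,n+1)$.
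\end{prop}
\begin{proof}
Suppose that a positive number $w'$ satisfies $1-\lambda_x\le(2g-1)/w'$ for all cusps $x$. If $F$ is not unicuspidal, then $\sum(2\delta_x-1)\le2g-2$. So Proposition~\ref{local} gives
\begin{equation}\label{wprime}
c_1^2(F)\le4g(g-1)/w',
\end{equation}
and the inequality is strict unless $F$ is unicuspidal.

Let $x$ have type $(q,m)$, with $q$ a power of $p$, and put $\kappa=(q-1)(m-1)$. By Lemma~\ref{cusp}, $\kappa\le2g$. We have
$$1-\lambda_x=\frac{\kappa-1}{qm}=\frac{\kappa-1}{\kappa+q+\kappa/(q-1)} .$$
For fixed $q$ this is strictly increasing in $\kappa$. So we may take $w'=w$, which gives the first bound. That bound exceeds $2g-2$ because $w>2g$.

By Lemma~\ref{cusp}(1) and Proposition~\ref{local}, equality holds exactly when $F$ is unicuspidal of coprime type $(q,m)$ and $q$ attains the minimum in (\ref{w}). Replacing $q$ by $pq$ changes the expression in (\ref{w}) by
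\begin{equation}\label{step}
(p-1)q\Bigl(1-\frac{2g}{(q-1)(pq-1)}\Bigr).
\end{equation}
So, if $2g=(q-1)(m-1)$, the minimum is attained at $q$ if and only if $q/p\le m\le pq$. The endpoints are excluded because $m\ge2$ is prime to $p$.

For the second bound, $q\ne m$ gives
$$qm=\kappa+1+\sqrt{4\kappa+(q-m)^2}\ge\kappa+1+\sqrt{4\kappa+1}.$$
Writing $\kappa=n(n-1)$ with $n\ge2$ real, we get $1-\lambda_x\le1-\frac1n-\frac1{n+1}$, which increases with $\kappa$. So we may take $w'=n(n+1)$, where now $n(n-1)=2g$. Then (\ref{wprime}) becomes
$$\nu(F)\ge n^2+n-6=2g-5+\sqrt{8g+1}.$$
All steps are equalities for a unicuspidal curve of type $(n,n+1)$.
\end{proof}

\begin{lem}\label{c2}
Assume that $F$ is rational, and let $n_c$ be the number of irreducible components of $f^{-1}(c)$. Then
$$c_2(S)=-4(b-1)+b_2(S)-2,\qquad b_2(S)-2=\sum_{c\in C}(n_c-1).$$
\end{lem}
\begin{proof}
Every morphism from $S$ to an abelian variety factors through $C$. So $b_1(S)=2b$, which gives the first formula. After a finite base change, $S$ is dominated by a blown-up ruled surface. The second \'etale cohomology of that surface is spanned by a section and fibre components, and it surjects onto that of $S$ by push-forward. The second formula now follows from Zariski's lemma.
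\end{proof}

\begin{proof}[Proof of the inequalities in Theorem~\ref{B}]
Proposition~\ref{nu} gives $\nu(F)>2$. By (\ref{Noether}), Lemma~\ref{c2} and Theorem~\ref{A}(a.),
\begin{equation}\label{MY}
12\chi(\sO_S)-b_2(S)+2=K_S^2-2(2b-2)\ge\Bigl(1-\frac2{\nu(F)}\Bigr)K_S^2 .
\end{equation}
This is the first inequality. The second holds because $b_2(S)\ge2$.
\end{proof}

Theorem~\ref{C}(a.) and the inequality in Theorem~\ref{D}(a.) follow by inserting Proposition~\ref{nu} into Theorem~\ref{B}. For a given $g$ there are finitely many resolution graphs, hence finitely many values of $\nu(F)$. So Proposition~\ref{nu} also gives the ``only if'' part of Theorem~\ref{C}(b.).

\begin{proof}[Proof of the inequalities in Theorem~\ref{D}(b.)]
For $g\ge8$ the constant in (a.) is at most $12+24/(9+\sqrt{65})<68/5$. Since $s(g_0)$ decreases with $g_0$, it remains to prove $K_S^2\le s(g)\chi(\sO_S)$ for $g\le7$.

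In this range all cusps have coprime type, by Lemma~\ref{cusp}. Let $w_\delta$ be the least product $\alpha\beta$ of coprime integers with $(\alpha-1)(\beta-1)=2\delta$. Put $\gamma_\delta=(2\delta-1)^2/w_\delta$ and $\gamma_\delta^*=4\delta(\delta-1)/w_\delta$. The values are as follows.
{\renewcommand{\arraystretch}{1.3}
$$\begin{array}{c|ccccccc}
\delta&1&2&3&4&5&6&7\\ \hline
(\alpha,\beta)&(2,3)&(2,5)&(3,4)&(3,5)&(2,11)&(4,5)&(3,8)\\
\gamma_\delta&\frac16&\frac9{10}&\frac{25}{12}&\frac{49}{15}&\frac{81}{22}&\frac{121}{20}&\frac{169}{24}\\
\gamma_\delta^*&0&\frac45&2&\frac{16}5&\frac{40}{11}&6&7
\end{array}$$}%
The table shows that $\gamma_i+\gamma_j<\gamma_{i+j}^*<\gamma_{i+j}$ for $i+j\le7$. Since $\sum\delta_x=g$, Proposition~\ref{local} gives $c_1^2(F)\le\gamma_g^*$. Equality holds for a unicuspidal curve of the listed type. Thus, for $g=2,\dots,7$,
$$\nu(F)\ge\tfrac{16}5,\ 6,\ \tfrac{44}5,\ \tfrac{136}{11},\ 14,\ 17$$
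respectively, and Theorem~\ref{B} gives the constants $s(g)$.
\end{proof}

\section{Examples}\label{S:ex}
If $f:S\to C$ has rational general fibre and $b\ge2$, then $K_S$ is nef and $K_S^2>0$ by Theorem~\ref{A}(a.). So $S$ is minimal of general type, and $f$ is induced by its Albanese map. We use this below without further mention.

\subsection{Generalized Raynaud surfaces}
Surfaces of the following kind go back to Raynaud \cite{R}; see also \cite{Mukai,GZZ}. We give a construction that covers all the pairs $(q,m)$ we need.

\begin{prop}\label{Raynaud}
Let $q$ be a power of $p$ and let $m$ be prime to $p$, with $2g:=(q-1)(m-1)\ge4$. There is a fibration $f:S\to C$ with $b\ge2$ and $\Phi(f)=0$, all of whose fibres are integral and unicuspidal of type $(q,m)$.
\end{prop}
\begin{proof}
Put $d=qm$ and $l=d-3$. Let $C$ be the smooth plane curve with affine equation $v^d-v=t^{d-1}$. Then $2b-2=dl$, and $t$ is \'etale on the affine part $U_0$. At the unique point $\infty$ outside $U_0$, the function $\pi=v/t$ is a local parameter and $t$ has a pole of order $d$. The equation of $C$ gives $t-\pi^{-d}=\pi^{1-d}t^{2-d}$, which has order $dl+1$. So
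$$t=\pi^{-d}+\pi^{dl}t_1$$
for a local parameter $t_1$ at $\infty$. Let $U_1$ be a neighbourhood of $\infty$ on which $t_1$ is \'etale and $\pi$ has no other zero or pole. Define $S$ by gluing the hypersurfaces
\begin{align*}
\{\eta^q=\xi^m+t\zeta^d\}&\subset\PP(q,m,1)\times U_0,\\
\{\eta_1^q=\xi_1^m+t_1\zeta_1^d\}&\subset\PP(q,m,1)\times U_1
\end{align*}
through $\xi_1=\xi$, $\eta_1=\eta-\pi^{-m}\zeta^m$, $\zeta_1=\pi^l\zeta$.

Every fibre is isomorphic to $\{\eta^q=\xi^m\}$. The locus $\Gamma=\{\zeta=0\}$ is a section along which $f$ is smooth. In each chart the complement of $\Gamma$ is \'etale over the affine plane. So $S$ is smooth.

In the affine coordinates given by $\zeta=1$ and by $\zeta_1=1$, we have $\xi=\pi^{ql}\xi_1$ and $\eta=\pi^{ml}\eta_1+\pi^{-m}$. The generators of $\omega_{S/C}$ outside $\Gamma$ are therefore related by
$$\frac{d\eta}{\xi^{m-1}}=\pi^{-(2g-1)l}\,\frac{d\eta_1}{\xi_1^{m-1}} .$$
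Thus $K_{S/C}\equiv(2g-2)\Gamma-(2g-1)lF$, and adjunction gives $\Gamma^2=l$. Hence $K_{S/C}^2=-4g(g-1)l$. By Proposition~\ref{local}, $c_1^2(F)=4g(g-1)/d$. So $\Phi(f)=0$.
\end{proof}

These surfaces have $b_2=2$ and $c_2<0$ by Lemma~\ref{c2}. Both inequalities of Theorem~\ref{B} are therefore equalities for them. Together with Proposition~\ref{nu} and the table in \S~\ref{S:MY}, this completes the proofs of Theorem~\ref{C}(b.) and Theorem~\ref{D}.

\subsection{Wildly ramified base changes}
We next show that every fibration comes close to equality after a suitable base change. The covers have fixed degree and large different.

\begin{proof}[Proof of Theorem~\ref{A}(b.)]
Let $Q$ be as in \S~\ref{S:base}. Choose a rational function $t$ on $C$ whose poles are simple and lie at $r\ge1$ general points. For a positive integer $n\equiv-1\pmod{p\prod d_i}$, let $C_n\to C$ be the cover
$$v^Q-v=t^n .$$
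It has degree $Q$, is totally ramified over the poles of $t$, and is \'etale elsewhere. Over a pole put $u=1/t$. There is a formal parameter $\pi$ with $v=\pi^{-n}$. After multiplying $\pi$ by a root of unity, we have
$$u=\pi^Q\bigl(1-\pi^{n(Q-1)}\bigr)^{-1/n}=\pi^Q+\epsilon\pi^\ell,\qquad\ell=Q+n(Q-1),$$
with $\epsilon$ a unit. Note that $\ell\equiv1\pmod{p\prod d_i}$. For $f_n:S_n\to C_n$, Theorem~\ref{A}(a.) and Lemma~\ref{change} give
$$0\le\Phi(f_n)\le Q\,\Phi(f)+r(4g-4).$$
The right side does not depend on $n$, and $b_n\to\infty$ by (\ref{Hurwitz}).
\end{proof}

If $F$ is rational, the equality in (\ref{MY}) shows that
$$\frac{K_{S_n}^2}{12\chi(\sO_{S_n})-b_2(S_n)+2}\longrightarrow\frac{\nu(F)}{\nu(F)-2}.$$
This completes the proof of Theorem~\ref{B}. To estimate $K_{S_n}^2/\chi(\sO_{S_n})$, we also need to bound $b_2(S_n)$.

\begin{prop}\label{lower}
Assume that $F$ is rational, that all its cusps have coprime type, and that $\theta:=\sum_x1/(q_xm_x)<2$. Then
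$$s(p,g)\ge12+\frac{12(2-\theta)}{\nu(F)-2+\theta}.$$
\end{prop}
\begin{proof}
The surface $S\times_CC_n$ is smooth outside the cusps of the $r$ fibres over the ramification points. Consider such a cusp, of type $(q,m)$. We may take $h$ so that coordinates of maximal contact at the cusps of the generic fibre are defined over $\sk(C')$. Since the poles of $t$ are general, there are then formal coordinates $\xi,\eta$ over $R$, of weights $q,m$, in which the surface has equation
$$\epsilon_1\eta^q+\epsilon_2\xi^m+(\text{terms of weight}>qm\text{ in }\xi,\eta)=\epsilon\pi^\ell .$$
All coefficients lie in $R$, and $\epsilon_1,\epsilon_2,\epsilon$ are units. Also $\ell\equiv1\pmod{qm}$, because $d_x=qm$.

If $\ell>1$, blow up $(\xi,\eta,\pi)$ with weights $(q,m,1)$. The exceptional curve is isomorphic to $\{\eta^q=\xi^m\}\subset\PP(q,m,1)$. It is integral, avoids the singular points of the ambient threefold, and is smooth outside $(0:0:1)$. So the new surface is smooth along it outside that point. At that point, the substitution $\xi=\pi^q\xi'$, $\eta=\pi^m\eta'$ gives an equation of the same form with $\ell-qm$ in place of $\ell$. After $(\ell-1)/(qm)$ steps we reach $\ell=1$, and the surface is smooth.

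Each step adds one fibre component. By Lemma~\ref{c2} and (\ref{Hurwitz}),
$$b_2(S_n)-2\le Q\bigl(b_2(S)-2\bigr)+r(\ell-1)\theta=(2b_n-2)\theta+O(1).$$
Hence $c_2(S_n)\le(\theta-2)(2b_n-2)+O(1)$, which is negative for large $n$. Theorem~\ref{A}(b.) and (\ref{Noether}) now give
$$\liminf_{n\to\infty}\frac{K_{S_n}^2}{\chi(\sO_{S_n})}\ge\frac{12\,\nu(F)}{\nu(F)-2+\theta}.\qedhere$$
\end{proof}

\subsection{Fibrations with prescribed cusps}
To apply Proposition~\ref{lower}, it is enough to find one fibration with the desired general fibre. Its invariants play no role.

\begin{prop}\label{exist}
Let $(q_j,m_j)$ be finitely many pairs of integers $\ge2$, with $q_j$ a power of $p$ and $p\nmid m_j$. Assume that $2g:=\sum(q_j-1)(m_j-1)\ge4$. Then there is a fibration of genus $g$ whose general fibre is rational with cusps of exactly these types.
\end{prop}
\begin{proof}
Let $X_0$ be a projective rational curve whose singularities are $\eta^{q_j}=\xi^{m_j}$. The obstructions to gluing local deformations of $X_0$, and to lifting an ample line bundle, lie in second cohomology groups of coherent sheaves on $X_0$. These groups vanish. By Grothendieck's existence theorem, there is a flat projective deformation $X\to\Spec\sk[[u]]$ of $X_0$ whose completed local rings at the cusps are
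$$\sk[[u,\xi,\eta]]/(\eta^{q_j}-\xi^{m_j}-u).$$
In particular $X$ is regular. Put $u=\pi^q$ with $q=\max q_j$. The equations become $(\eta-\pi^{q/q_j})^{q_j}=\xi^{m_j}$. So the geometric generic fibre is an integral curve of arithmetic genus $g$ with the prescribed cusps, and it is therefore rational.

The generic fibre of $X$ descends to a subfield of $\sk((u))$ finitely generated over $\sk$, and it remains regular by faithful flatness. Spreading out, we get a flat projective morphism $\sX\to T$ of smooth $\sk$-varieties whose fibres are rational curves with the prescribed cusps.

Fix a closed point $t\in T$. At each cusp of $\sX_t$, the differential of $\sX\to T$ has a two-dimensional kernel. So its image is a hyperplane in the tangent space of $T$ at $t$. Choose a smooth locally closed curve through $t$ transverse to these finitely many hyperplanes. Its preimage in $\sX$ is smooth along $\sX_t$, hence smooth after shrinking the curve. A relatively minimal smooth compactification is the required fibration.
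\end{proof}

In particular, the class of surfaces defining $s(p,g)$ is never empty. Indeed, write $2g=(p-1)d$. If $p\nmid d+1$, use one cusp of type $(p,d+1)$. Otherwise $p$ is odd, and we use two cusps of types $(p,d)$ and $(p,2)$.

\begin{proof}[Proof of Theorem~\ref{C}(c.)]
All implied constants depend only on $p$. Let $q$ attain the minimum in (\ref{w}). By (\ref{step}), $q$ has order of magnitude $g^{1/2}$. Put $\varepsilon=\min_{q'}\bigl(1/q'+q'/(2g)\bigr)$, where $q'$ runs through the powers of $p$. Then
$$\varepsilon=O(g^{-1/2}),\qquad w=2g(1+\varepsilon)+O(1),\qquad\frac{24}w=\frac{12}g(1-\varepsilon)+O(g^{-2}).$$
So it suffices to prove that $s(p,g)=12+24/w+O(g^{-5/3})$. Since $4(g-1)(w-g)/w=w+O(1)$, the upper bound follows from Proposition~\ref{nu} and Theorem~\ref{B}.

For the lower bound we use three cusps. One carries almost all of the genus, and the other two make up the remainder. Let $q_1$ be the power of $p$ with $g^{1/3}\le q_1<pg^{1/3}$, and put $q_0=q$ and $q_2=pq_1$. For large $g$ there is an integer $m_0\ge2$ prime to $p$ such that
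$$A:=2g-(q-1)(m_0-1)\in[\,5pq_1^2,\ 5pq_1^2+2q\,].$$
The number $A$ is divisible by $p-1=\gcd(q_1-1,q_2-1)$. So the integer solutions $(m_1,m_2)$ of
$$(q_1-1)(m_1-1)+(q_2-1)(m_2-1)=A$$
form an arithmetic progression with difference
$$\Bigl(\frac{q_2-1}{p-1},\,-\frac{q_1-1}{p-1}\Bigr)\equiv(1,-1)\pmod p.$$
Take three consecutive solutions with $q_1<m_1\le4pq_1$. They satisfy $m_2>q_1$ and $m_2=O(q_1)$. One of them has $p\nmid m_1m_2$. Indeed, for $p\ge3$ each of the conditions $p\mid m_1$ and $p\mid m_2$ holds for at most one of the three. For $p=2$ the number $A$ is even, so $m_1\equiv m_2\pmod 2$, and this parity alternates along the progression.

By Proposition~\ref{exist}, there is a fibration of genus $g$ whose general fibre is rational with cusps of types $(q_j,m_j)$ for $j=0,1,2$. It has $\theta=O(g^{-2/3})$. By the equality case of Proposition~\ref{local},
$$c_1^2(F)=\sum_{j=0}^2\frac{(q_jm_j-q_j-m_j)^2}{q_jm_j}\ge2g-3-\sum_{j=0}^2(q_j+m_j).$$
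Since $q+m_0\le w-2g+1$, this gives $\nu(F)\le w+O(g^{1/3})$. Proposition~\ref{lower} then yields
$$s(p,g)\ge12+\frac{24-O(g^{-2/3})}{w+O(g^{1/3})}=12+\frac{24}w-O(g^{-5/3}).\qedhere$$
\end{proof}

\end{document}
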